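\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Route}{\textsc{Route}}

\title{Expander Decomposition:\\ One Flow Routine and No Balance Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An expander decomposition splits a graph into clusters of high conductance and leaves few edges between them. Saranurak and Wang showed that a graph with $m$ edges can be split into induced $\phi$ expanders, at the cost of $O(\phi m\log^3 m)$ edges, in randomized time $O(m\log^4 m/\phi)$.

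We give a short, self-contained proof of this theorem, which also lowers the running time to $O(m\log^2 m/\phi)$. The algorithm never asks whether a cut is balanced. Every recursive call invokes one elementary flow routine a fixed number of times, outputs the vertices that survive the last invocation, and recurses on the remaining pieces. Trimming is just that last invocation, and its correctness follows by adding two inequalities. The only outside tool is Hoeffding's inequality.
\end{abstract}

\section{Introduction}

Many fast graph algorithms cut their input into well-connected clusters, solve a problem on each cluster, and then deal with the few edges that were cut. Such clusterings, now called \emph{expander decompositions}, were studied by Kannan, Vempala and Vetta~\cite{KVV04} and became a standard tool through the work of Spielman and Teng~\cite{ST04}. A tool in such wide use should have a nearly linear time construction whose entire analysis is easy to check. This paper gives one.

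We first fix notation. Let $G=(V,E)$ be an undirected, unweighted graph with $m\ge2$ edges and no isolated vertices (these can be output as singletons). Put $N=2m$. Degrees and volumes always refer to $G$: we write $d(v)$ for the degree of $v$ and $\vol(X)=\sum_{v\in X}d(v)$. Thus $|X|\le\vol(X)\le N$. Let $E(X,Y)$ be the set of edges between $X$ and $Y$. For $X\subseteq U\subseteq V$, let $\delta_U(X)=|E(X,U\setminus X)|$, and let $\delta=\delta_V$. We call $U$ a \emph{$\phi$ expander} if
\[
\delta_U(X)\ \ge\ \phi\cdot\min\{\vol(X),\vol(U\setminus X)\}\qquad\text{for all }X\subseteq U .
\]
In the notation of~\cite{SW19} this says $\Phi_{G\{U\}}\ge\phi$. It implies that the induced subgraph $G[U]$ has conductance at least $\phi$. Arithmetic operations have unit cost.

Splitting along sparse cuts for as long as possible yields $\phi$ expanders and cuts only $O(\phi m\log m)$ edges. The obstacle to doing this quickly is that the cuts one finds may be very unbalanced, which makes the recursion deep.

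\subsection{Previous Work}

Saranurak and Wang~\cite{SW19} gave the first $\widetilde O(m/\phi)$ time algorithm whose clusters are induced expanders. They run the cut-matching game of Khandekar, Rao and Vazirani~\cite{KRV09} on the subdivision of $G$. Following R\"acke, Shah and T\"aubig~\cite{RST14}, they continue the game after a small sparse cut is removed. The game certifies an expander, or finds a cut of balance $\Omega(1/\log^2m)$, or leaves a large set that is nearly an expander. In the third case a dynamic version of the Unit-Flow algorithm~\cite{HRW17} trims this set to an expander. The recursion has depth $O(\log^3m)$.

Later work refines this plan. Li, Nanongkai, Panigrahi and Saranurak~\cite{LNPS23} implement both matching and trimming by \emph{fair cuts}, which removes the factor $1/\phi$ from the running time but requires approximate maximum flow machinery. Agassy, Dorfman and Kaplan~\cite{ADK23} cut only $O(\phi m\log^2m)$ edges by using a spectral cut player. Chen, Meierhans, Probst Gutenberg and Saranurak~\cite{CMPS24} give a parallel algorithm, and Fleischmann, Li and Li~\cite{FLL25a} treat directed graphs. Recently Vaughn~\cite{Vau26} obtained $O(\phi m\log^2m)$ cut edges in time $O(m\log^4m+m\log m/\phi)$, with extensions to weighted and directed graphs. His cut player is analyzed through matrix powers and mutual information, and his trimming step tracks the walks destroyed by each deletion.

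All of these algorithms branch on whether a sufficiently balanced cut has been found. The warm-started game of~\cite{FLL25b} avoids restarting after a cut, but its clusters need not be induced expanders.

\subsection{Our contribution}

We prove the main theorem of~\cite{SW19} with a running time that is smaller by a factor of $\log^2m$.

\begin{thm}[Expander Decomposition]\label{thm:main}
Fix a constant $a>0$. There is a randomized algorithm that, given $G$ and $\phi\in(0,1)$, runs in time $O(m\log^2m/\phi)$ and outputs a partition $V_1,\dots,V_k$ of $V$ with $\sum_i\delta(V_i)=O(\phi m\log^3m)$. With probability at least $1-m^{-a}$, every $V_i$ is a $\phi$ expander, that is, $\Phi_{G\{V_i\}}\ge\phi$.
\end{thm}

The bounds of~\cite{Vau26} are stronger than these. Our contribution is the proof.

\paragraph{What becomes simpler.}
\begin{enumerate}[itemsep=2pt]
\item \emph{There is no balance test.} The game always runs to the end, and we always trim. Each subproblem has at most $5/6$ of the volume of its parent, so cut edges and running time are simply summed over $O(\log m)$ levels.
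\item \emph{There is one flow routine.} It takes a set of source vertices and a capacity, and moves one unit of flow at a time. Matching and trimming call it with the same source and sink rule. No dynamic trees are needed.
\item \emph{The cut player splits at a median.} We write the potential as a sum over pairs of vertices, so that deleting a vertex makes the same kind of progress as matching it. This replaces the source--target selection lemma of~\cite{RST14}, versions of which are used in~\cite{SW19,FLL25a,FLL25b}. There is no subdivision graph, and no vertex is split or partly deleted.
\end{enumerate}

\paragraph{What is borrowed.}
The plan of playing a game and then trimming is that of~\cite{SW19}. Random projections and averaging along matchings come from~\cite{KRV09}. Continuing after a cut, with more sink capacity than supply, comes from~\cite{RST14}. Playing directly on weighted vertices is also done in~\cite{LRW25,FLL25b,Vau26}. Our flow routine is push-relabel~\cite{GT88} with bounded labels~\cite{HRW17}, scheduled in the manner of shortest augmenting paths~\cite{AO91}. Its rule of removing a set, saturating the boundary and resuming is the idea behind the dynamic Unit-Flow of~\cite{SW19}, and its output is a form of one-sided fair cut~\cite{LNPS23}.

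The closest precedents for our trimming step are the \emph{grafting} of~\cite{FLL25a}, which routes flow out of deleted vertices, and the trimming of~\cite{Vau26}, which works on the whole piece and uses lost mass as supply. Recursing separately on each set removed by the game appears in the weak decomposition of~\cite{FLL25a}. To our knowledge, the removal of the balance test from a strong decomposition and the pairwise treatment of deletions are new.

\section{Overview}\label{sec:overview}

Throughout, let
\[
K=\lceil 8\ln N\rceil,\qquad T=\lceil 192(a+7)K\ln N\rceil=\Theta(\log^2m).
\]
The two steps of the algorithm communicate through the following standard notion.

\begin{defn}\label{def:linked}
A set $A\subseteq U$ is \emph{$\kappa$-linked in $U$} if
\[
\min\{\vol(A\cap X),\vol(A\setminus X)\}\ \le\ \kappa\,\delta_U(X)\qquad\text{for all }X\subseteq U.
\]
\end{defn}

Here $X$ ranges over all subsets of $U$, not only those of $A$. This lets us trim $U$ itself, without any assumption on the size or the boundary of $A$.

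\begin{thm}[Trimming]\label{thm:trim}
Given $A\subseteq U$ and an integer $\kappa\ge1$, the trimming step takes $O(\kappa\vol(U)\log m)$ time and finds $S\subseteq U$ with $\delta_U(S)\le\vol(U)/\kappa$ and $\vol(S\cap A)\le\frac23\vol(U)$. If $A$ is $\kappa$-linked in $U$, then $U\setminus S$ is empty or is a $1/(10\kappa)$ expander.
\end{thm}

\begin{thm}[Cut-Matching]\label{thm:game}
Given a nonempty $U\subseteq V$ and an integer $c\ge1$, the cut-matching step takes $O((cT\log m+T^2)\vol(U))$ time and partitions $U$ into sets $S_1,\dots,S_T,A$, some possibly empty. Each $S_t$ has volume at most $\frac56\vol(U)$, and at most $2\vol(U)/c$ edges join different parts. With probability at least $1-N^{-a-2}$, the set $A$ is $cT$-linked in $U$.
\end{thm}

Algorithm~\ref{alg:decomp} runs one step after the other. The game makes every part except $A$ small, and trimming makes the unfinished portion of $A$ small. This is why no balance test is needed.

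\begin{algorithm}[H]
\caption{$\textsc{Decomp}(U)$, with a global capacity $c$}\label{alg:decomp}
\begin{enumerate}[itemsep=0pt,topsep=3pt]
\item $(S_1,\dots,S_T,A)\gets\textsc{Cut-Matching}(U,c)$.
\item $S\gets\textsc{Trimming}(U,A,cT)$.
\item Output $U\setminus S$ as a cluster, unless it is empty.
\item Recurse on each nonempty set among $S\cap S_1,\ \dots,\ S\cap S_T,\ S\cap A$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\phi\ge1/(10KT)$, output all vertices as singletons; then $\sum_i\delta(V_i)\le2m=O(\phi m\log^3m)$. Otherwise put $c=\lfloor1/(10\phi T)\rfloor\ge K$ and run $\textsc{Decomp}(V)$.

Each child of a call on $U$ has volume at most $\frac56\vol(U)$. So there are $O(\log m)$ levels of recursion, and the sets on each level are disjoint.

A call on $U$ separates only edges that leave $S$ or join different parts of the game. There are at most $3\vol(U)/c=O(\phi\log^2m)\vol(U)$ of these. Since $T=O(c\log m)$, the call takes time $O(cT\vol(U)\log m)=O(\vol(U)\log m/\phi)$. Summing over the levels gives both bounds in the theorem.

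The sets $U$ are distinct and form a laminar family, so there are at most $2|V|\le N^2$ calls. With probability at least $1-N^{-a}$, the set $A$ is $cT$-linked in every call. Then every cluster is a $1/(10cT)$ expander, and $1/(10cT)\ge\phi$.
\end{proof}

Section~\ref{sec:trim} states the guarantee of the flow routine and proves Theorem~\ref{thm:trim}. Appendix~\ref{app:route} gives the routine and its analysis, and Appendix~\ref{app:game} proves Theorem~\ref{thm:game}.

\section{The Trimming Step}\label{sec:trim}

\subsection{Preliminaries}

A \emph{flow of capacity $c$} in $G[U]$ sends an integer amount, at most $c$, along each edge in one of its two directions. We write $\out(v)$ for the net flow leaving $v$, and extend functions on vertices to sets by summation. Given a set $L\subseteq U$ of sources, define
\[
b(v)=\begin{cases}d(v)&v\in L,\\ -4d(v)&v\in U\setminus L.\end{cases}
\]
We would like $\out(v)\ge b(v)$ everywhere: each source sends at least its degree, and each other vertex absorbs at most four times its degree. The flow routine achieves this outside a set $S$ that has a small boundary and consists mostly of sources.

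\begin{lem}[Routing]\label{lem:route}
Given $L\subseteq U$ and an integer $c\ge1$, the procedure $\Route(U,L,c)$ takes $O(c\vol(U)\log m)$ time and returns a set $S\subseteq U$ and a flow of capacity $c$ in $G[U]$ such that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item every edge of $E(S,U\setminus S)$ carries $c$ units out of $S$;
\item $\out(v)\ge b(v)$ for every $v\in U\setminus S$;
\item $c\,\delta_U(S)+3\vol(S\setminus L)\le2\vol(S\cap L)$.
\end{enumerate}
\end{lem}

\subsection{Finding an Expander from a Linked Set}

The trimming step is the single call $\Route(U,U\setminus A,5\kappa)$. Its sources are the vertices that the game removed. In~\cite{SW19} the sources are instead the boundary edges of $A$, with $2/\phi$ units each, and this is what restricts trimming there to very unbalanced cuts.

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
Lemma~\ref{lem:route} gives the running time. Part (c) reads $5\kappa\,\delta_U(S)+3\vol(S\cap A)\le2\vol(S\setminus A)$, which gives both bounds on $S$.

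Suppose that $A$ is $\kappa$-linked in $U$. Split $U\setminus S$ into two sets $X$ and $Y$, named so that $\vol(A\cap X)\le\vol(A\cap Y)$. Let $p=|E(X,Y)|$ and $q=|E(X,S)|$. Since $A\cap Y\subseteq A\setminus X$, linkedness gives
\[
5\vol(X\cap A)\ \le\ 5\kappa(p+q).
\]
By parts (b) and (a),
\[
\vol(X\setminus A)-4\vol(X\cap A)\ =\ b(X)\ \le\ \out(X)\ \le\ 5\kappa(p-q).
\]
Adding the two lines gives $\vol(X)\le10\kappa p$. Hence $p\ge\min\{\vol(X),\vol(Y)\}/(10\kappa)$.
\end{proof}

\section{Discussion}

\subsection{Weighted Graphs and Pruning}

We have treated the main theorem of~\cite{SW19}, which concerns static unweighted graphs. That paper also gives a dynamic pruning theorem and states weighted versions of its results. We neither use nor reprove these. In particular, moving one unit of flow at a time is not efficient when edge weights are large.

\subsection{Open problems}

The three logarithms in our bound on cut edges come from the $O(\log^2m)$ rounds of the game and the $O(\log m)$ levels of recursion. One of them can be removed with a more elaborate cut player~\cite{ADK23,Vau26}. Can it be removed with an analysis as short as Appendix~\ref{app:game}? It would also be interesting to dispense with the balance test in directed graphs.

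\appendix

\section{Details of \Route}\label{app:route}

The routine maintains a flow of capacity $c$, initially zero, and a set of \emph{live} vertices, initially $U$. Each vertex has a label $\ell(v)\in\{0,\dots,h\}$, initially $0$, where $h=\lceil4c\ln N\rceil$. The \emph{excess} of $v$ is $\ex(v)=b(v)-\out(v)$. An \emph{arc} is an edge with a direction. It is \emph{open} if both ends are live and it carries less than $c$ units in that direction, where flow in the opposite direction counts as negative.

\begin{algorithm}[H]
\caption{$\Route(U,L,c)$}\label{alg:route}
\smallskip
While some live vertex $v$ has $\ex(v)>0$, start a \emph{walk} at $v$. Until the walk ends, perform the first applicable step:
\begin{description}[itemsep=1pt,topsep=3pt,leftmargin=2.5em,labelindent=1em]
\item[Cut.] If $\ell(v)=h$, let $B_i$ be the set of vertices reachable from $v$ along at most $i$ open arcs. Let $B$ be the first of $B_0,B_1,\dots$ that has at most $\vol(B)/(2c)$ outgoing open arcs. Raise the flow on these arcs to $c$, declare the vertices of $B$ dead, and end the walk.
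\item[Push.] If some open arc $v\to u$ has $\ell(u)=\ell(v)-1$, send one unit along it. If now $\ex(u)>0$, continue the walk from $u$. Otherwise end the walk.
\item[Relabel.] Increase $\ell(v)$ by one.
\end{description}
Return the set $S$ of dead vertices and the flow.
\smallskip
\end{algorithm}

\subsection{Proof of Lemma~\ref{lem:route}}

\paragraph{Invariants.} At all times,
\begin{enumerate}[label=(I\arabic*),itemsep=0pt]
\item every open arc $v\to u$ has $\ell(u)\ge\ell(v)-1$;
\item every live vertex $v$ with $\ell(v)\ge1$ has $\ex(v)\ge0$.
\end{enumerate}
Indeed, the current vertex of a walk has excess at least $1$. A push leaves its excess nonnegative, and can open only the reverse arc, which leads to a higher label. A relabel occurs only when no open arc from $v$ leads to a lower label. A cut opens no arc, and can only raise the excess of the vertices that stay live.

\paragraph{Guarantees.}
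Consider a cut step. Each open arc leaving $B_i$ ends in $B_{i+1}\setminus B_i$ and so contributes to the volume of that set. If none of $B_0,\dots,B_{h-1}$ qualified as $B$, we would have
\[
\vol(B_h)>\Bigl(1+\frac1{2c}\Bigr)^h\ge e^{h/(4c)}\ge N,
\]
which is impossible. So $B=B_i$ for some $i<h$. By (I1) all labels in $B$ are positive, and by (I2) we have $\ex(B)\ge0$ before the step. The step adds at most $2c$ units to each of at most $\vol(B)/(2c)$ arcs, so $\ex(B)\ge-\vol(B)$ after it.

At that moment every edge from $B$ to a live vertex carries $c$ units out of $B$, and the flow on edges touching $B$ never changes again. This proves (a), and shows that $\ex(S)\ge-\vol(S)$ at the end. Part (b) is the stopping condition. Part (c) follows from
\[
c\,\delta_U(S)=\out(S)=b(S)-\ex(S)\le b(S)+\vol(S)=2\vol(S\cap L)-3\vol(S\setminus L).
\]

\paragraph{Running time.}
The total positive excess of the live vertices starts at $\vol(L)$. A push never increases it, and a push that ends a walk decreases it by one. A cut increases it by at most $\vol(B)$, and the sets $B$ are disjoint. So at most $2\vol(U)$ walks end in a push, and at most $|U|$ end in a cut.

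Along a walk, the current label falls by one with each push and rises by one with each relabel. Hence a walk has at most $h$ more pushes than relabels. There are at most $h|U|$ relabels in all, and therefore $O(h\vol(U))$ pushes.

Breadth-first search performs a cut step in time $O(\vol(B))$. To find pushes, each vertex $v$ keeps a pointer into its adjacency list, advances it past unusable arcs, and resets it when $v$ is relabeled. An unusable arc $v\to u$ stays unusable until then: labels never decrease, and the arc can be opened only by a push from $u$, which requires $\ell(u)>\ell(v)$. So the pointer of $v$ moves $O(h\,d(v))$ times. Keeping the live vertices of positive excess in a list, the total time is $O(h\vol(U))=O(c\vol(U)\log m)$.\qed

\section{The Cut-Matching Step}\label{app:game}

We now prove Theorem~\ref{thm:game}. The game builds nested sets $U=A_0\supseteq\dots\supseteq A_T$ and linear maps $W_1,\dots,W_T$ on $\R^U$. Write $F_t=W_t\cdots W_1$, with $F_0$ the identity. The matrices $F_t$ are never formed explicitly.

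\begin{algorithm}[H]
\caption{$\textsc{Cut-Matching}(U,c)$}\label{alg:game}
\smallskip
Set $A_0=U$. For $t=1,\dots,T$:
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Draw $r\in\{-1,1\}^U$ uniformly at random and compute $x=W_{t-1}\cdots W_1r$.
\item Find a median $\theta$, so that $\{v\in A_{t-1}:x_v>\theta\}$ and $\{v\in A_{t-1}:x_v<\theta\}$ each have volume at most $\vol(A_{t-1})/2$. Let $L$ be whichever of the two sets has the larger sum of $d(v)(x_v-\theta)^2$.
\item Run $\Route(A_{t-1},L,c)$. Let $S_t$ be the returned set, and put $A_t=A_{t-1}\setminus S_t$.
\item Extract the multigraph $M_t$ of Lemma~\ref{lem:match} from the flow, and define $W_t$ by
\[
(W_ty)_v=y_v-\frac1{8d(v)}\sum_{u:\,uv\in M_t}(y_v-y_u),
\]
where edges are counted with multiplicity.
\end{enumerate}
Return $S_1,\dots,S_T$ and $A=A_T$.
\smallskip
\end{algorithm}

Lemma~\ref{lem:route}(c) gives $\vol(S_t)\le\frac53\vol(L)$. Hence in every round
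\begin{equation}\label{eq:sizes}
\vol(S_t)\le\tfrac56\vol(A_{t-1}),\qquad\vol(A_t)\ge\tfrac16\vol(A_{t-1}),\qquad|E(S_t,A_t)|\le2\vol(S_t)/c .
\end{equation}

\begin{lem}\label{lem:match}
In $O(c\vol(U))$ time we can find a bipartite multigraph $M_t$ between $A_t\cap L$ and $A_t\setminus L$ in which each $v\in A_t\cap L$ has degree $d(v)$ and each $u\in A_t\setminus L$ has degree at most $4d(u)$. For every $X\subseteq U$, at most $c\,\delta_U(X)$ edges of $M_t$ have exactly one end in $X$.
\end{lem}

\begin{proof}
Decompose the flow into unit paths and cycles by following and erasing one unit at a time. This takes $O(c\vol(U))$ time, since each edge carries at most $c$ units. By Lemma~\ref{lem:route}(b), at least $d(v)$ paths start at each $v\in A_t\cap L$. Keep exactly $d(v)$ of them, and join the two ends of each kept path in $M_t$. By (a), these paths never enter $S_t$. By (b), they end outside $L$, and at most $4d(u)$ of them end at $u$. A path with exactly one end in $X$ uses an edge of $E(X,U\setminus X)$, and each edge lies on at most $c$ paths.
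\end{proof}

By the degree bound, $W_t$ has nonnegative entries. It changes only the coordinates in $A_t$, and it preserves $\sum_vd(v)y_v$. Therefore it does not increase the weighted norm $\|y\|_1=\sum_vd(v)|y_v|$.

Let $F_t(v)$ be row $v$ of $F_t$, and let $\|\cdot\|$ be the ordinary Euclidean norm. Our potential is
\[
\Psi_t=\sum_{\{u,v\}\subseteq A_t}d(u)d(v)\,\|F_t(u)-F_t(v)\|^2 .
\]

\begin{lem}\label{lem:linked}
If $\Psi_T\le1/(4N)$, then $A_T$ is $cT$-linked in $U$.
\end{lem}

\begin{proof}
Let $X\subseteq U$ and $y=F_T\one_X$. For $u,v\in A_T$, Cauchy--Schwarz gives $(y_u-y_v)^2\le N\Psi_T\le\frac14$. So either $y\le\frac34$ on all of $A_T$, or $y\ge\frac14$ on all of $A_T$. In either case
\[
\|\one_X-y\|_1\ \ge\ \tfrac14\min\{\vol(A_T\cap X),\vol(A_T\setminus X)\}.
\]
On the other hand, $\one_X-y=\sum_{t=1}^TW_T\cdots W_{t+1}(\one_X-W_t\one_X)$. Each edge of $M_t$ with exactly one end in $X$ contributes $2\cdot\frac18$ to $\|\one_X-W_t\one_X\|_1$, and the other edges contribute nothing. By Lemma~\ref{lem:match},
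\[
\|\one_X-y\|_1\ \le\ \sum_{t=1}^T\|\one_X-W_t\one_X\|_1\ \le\ \tfrac14\,cT\,\delta_U(X).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:drop}
Conditioned on the first $t-1$ rounds, $\E[\Psi_t]\le\bigl(1-\frac1{192K}\bigr)\Psi_{t-1}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
An edge between different parts lies in some $E(S_t,A_t)$, so \eqref{eq:sizes} gives the bounds on volumes and edges. Each $M_t$ has at most $\vol(U)$ edges. A round therefore spends $O(T\vol(U))$ time on computing $x$, and $O(c\vol(U)\log m)$ time on sorting, routing and extracting $M_t$.

We have $\Psi_0\le N^2$, so Lemma~\ref{lem:drop} and the choice of $T$ give $\E[\Psi_T]\le N^{-a-5}$. By Markov's inequality, $\Psi_T>1/(4N)$ with probability at most $4N^{-a-4}\le N^{-a-2}$. Now apply Lemma~\ref{lem:linked}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:drop}}

For $Z\subseteq U$ and $y\in\R^U$, define
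\begin{equation}\label{eq:Q}
Q_Z(y)=\sum_{\{u,v\}\subseteq Z}d(u)d(v)(y_u-y_v)^2=\vol(Z)\sum_{v\in Z}d(v)y_v^2-\Bigl(\sum_{v\in Z}d(v)y_v\Bigr)^2 .
\end{equation}
Then $\Psi_t$ is the sum of $Q_{A_t}(y)$ over the columns $y$ of $F_t$. From now on write $Z=A_{t-1}$ and $F=F_{t-1}$.

\paragraph{The gain on any vector.}
Let $D(y)=\sum_{uv\in M_t}(y_u-y_v)^2$ and $g_v=\sum_{u:\,uv\in M_t}(y_v-y_u)$. Then $\sum_vy_vg_v=D(y)$. Cauchy--Schwarz and the degree bound give $\sum_vg_v^2/d(v)\le8D(y)$. Hence
\[
\sum_{v\in A_t}d(v)(W_ty)_v^2=\sum_{v\in A_t}d(v)y_v^2-\frac{D(y)}4+\frac1{64}\sum_{v\in A_t}\frac{g_v^2}{d(v)}\ \le\ \sum_{v\in A_t}d(v)y_v^2-\frac{D(y)}8 .
\]
Since $W_t$ preserves $\sum_{v\in A_t}d(v)y_v$, the second form of \eqref{eq:Q} shows that $W_t$ lowers $Q_{A_t}$ by at least $\vol(A_t)D(y)/8$. Passing from $Z$ to $A_t$ removes, among others, every pair with one vertex in $L\cap S_t$ and the other in $Z\setminus L$. So $Q_Z(y)-Q_{A_t}(W_ty)\ge P(y)$, where
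\[
P(y)=\sum_{v\in L\cap S_t}\ \sum_{u\in Z\setminus L}d(u)d(v)(y_u-y_v)^2+\frac{\vol(A_t)}8\sum_{uv\in M_t}(y_u-y_v)^2 .
\]
Summing over the columns of $F$ gives
\begin{equation}\label{eq:gain}
\Psi_{t-1}-\Psi_t\ \ge\sum_{y\text{ column of }F}P(y)\ \ge\ 0 .
\end{equation}

\paragraph{The gain on $x$.}
Every pair in $P$ consists of some $v\in L$ and some $u\in Z\setminus L$, and for such a pair $|x_u-x_v|\ge|x_v-\theta|$. If $v\in L$ is deleted, its pairs have total weight $d(v)\vol(Z\setminus L)\ge d(v)\vol(Z)/2$. If it is matched, they have total weight $d(v)\vol(A_t)/8\ge d(v)\vol(Z)/48$, by \eqref{eq:sizes}. Using the choice of $L$, and then \eqref{eq:Q} for the shifted vector $x-\theta\one$, we get
\begin{equation}\label{eq:x}
P(x)\ \ge\ \frac{\vol(Z)}{48}\sum_{v\in L}d(v)(x_v-\theta)^2\ \ge\ \frac{\vol(Z)}{96}\sum_{v\in Z}d(v)(x_v-\theta)^2\ \ge\ \frac{Q_Z(x)}{96}.
\end{equation}

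\paragraph{Taking expectations.}
Since $x_u-x_v=\langle F(u)-F(v),r\rangle$, we have $\E[Q_Z(x)]=\Psi_{t-1}$. By Cauchy--Schwarz, $Q_Z(x)\le N\Psi_{t-1}$ for every $r$. Call $r$ \emph{good} if
\[
(x_u-x_v)^2\le K\|F(u)-F(v)\|^2\qquad\text{for all }u,v\in U.
\]
Hoeffding's inequality~\cite{Hoe63} states that $\Pr[\langle z,r\rangle^2>K\|z\|^2]\le2e^{-K/2}$ for every fixed $z\in\R^U$. So $r$ fails to be good with probability at most $N^2e^{-K/2}\le N^{-2}$.

The form $P$ depends on $r$, but it is always a nonnegative combination of terms $(y_u-y_v)^2$. For good $r$, comparing term by term and using \eqref{eq:gain} gives $P(x)\le K(\Psi_{t-1}-\Psi_t)$. For all other $r$ we still have $\Psi_{t-1}-\Psi_t\ge0$. With \eqref{eq:x}, this yields
\[
\E[\Psi_{t-1}-\Psi_t]\ \ge\ \frac{\E\bigl[Q_Z(x)\,\one_{r\text{ good}}\bigr]}{96K}\ \ge\ \frac{\Psi_{t-1}-N^{-2}\cdot N\Psi_{t-1}}{96K}\ \ge\ \frac{\Psi_{t-1}}{192K},
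\]
which is the claim of the lemma.\qed

\end{document}
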